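# Surface tension of strongly magnetized quark matter at an arbitrary angle to the field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The surface tension of cold quark matter in the lowest Landau level is derived from the Dirac equation with a bag wall at an arbitrary angle to the magnetic field $B_m$. The medium effect is included through the quasiparticle mass and bag function. Neither the multiple reflection expansion nor an infrared cutoff is used. At every fixed oblique angle, the term linear in $B_m$ is followed by a term proportional to $\sqrt{B_m}$, with a universal and strictly positive coefficient. Near grazing incidence the angular dependence is obtained in terms of Gamma functions. The transverse surface tension does not vanish, but grows as $\sqrt{B_m\ln B_m}$. The estimates are uniform in the angle. They imply that a large droplet approaches a cylinder along the field, and they determine its aspect ratio and nucleation barrier.

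## I. INTRODUCTION

A strong magnetic field gives quark matter a preferred direction, so the energy of an interface depends on its orientation. This energy controls the nucleation of quark droplets and the structure of a mixed phase in magnetized stars. In bag-like models it is usually computed with the multiple reflection expansion (MRE) [1,2]. Lugones and Grunfeld combined the MRE with Landau levels and introduced longitudinal and transverse surface tensions [3]. He and Wen added the medium effect of the quasiparticle model [4]. They found that the longitudinal tension is proportional to the field and that the transverse one vanishes in the lowest Landau level (LLL). They later obtained a nonzero transverse value from a vector interaction [5].

These works use the boundary density of states of the zero-field problem. It requires an infrared cutoff and contains no information on the orientation of the wall. Lugones, Ferraris and Grunfeld recently noted that orientation-dependent boundary terms remain to be derived [6]. Hackebill had to postulate an angle-dependent tension to describe magnetized droplets [7].

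Related boundary problems have been treated exactly. Bag walls normal to the field were studied by Elizalde, Santos and Tort [8]. The planar Dirac problem behind a wall parallel to the field was analyzed by Barbaroux et al. [9]. LLL reflection phases appear in work on Weyl semimetals [10]. Surface energies of nonrelativistic fermions are discussed in Ref. [11]. The half-plane model for a tilted field and its adiabatic treatment at small angle are known for the Schrödinger operator [12], and we borrow both ideas. Our aim is the surface tension of Dirac quarks at all angles, with controlled errors.

Section II defines the surface tension, states the strong-field formulas and derives them. Section III applies them to light quarks and droplets. Section IV summarizes the results and their limits.

## II. THERMODYNAMICS OF THE QUASIPARTICLE MODEL AT A TILTED WALL

We consider one flavor with charge $q$ and color degeneracy $d=3$ at zero temperature. Flavors are additive. As in Refs. [3–5], the field is uniform and the Dirac sea is omitted. The magnetic length $\ell=|qB_m|^{-1/2}$ is set to one unless it is displayed.

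Let $qB_m$ point along $z$, and let the inward normal of the wall be $\mathbf n=(\sin\theta,0,\cos\theta)$ with $0\le\theta<\pi/2$. The angle $\pi/2$ is treated at the end of Sec. II E. We write

$$c=\cos\theta,\qquad S=\sin\theta,\qquad \kappa=\cot\theta,\qquad \tau=\cot(\theta/2). \tag{1}$$

Close the bag by a distant wall normal to the field. The momentum along the edge of this wedge is conserved and fixes a guiding center, from which we measure the transverse coordinate $u$. Each guiding center gives a problem on

$$D_L=\{u>-\kappa z,\ z<L\},$$

where $L$ is the length of its field line in the bag. There are $c/2\pi$ guiding centers per unit area of the tilted wall. The corner is convex and needs no extra boundary condition [13].

In a suitable representation the Hamiltonian is off-diagonal, with blocks $\boldsymbol\sigma\cdot\boldsymbol\pi\mp im$. The MIT condition makes the upper spinor parallel to the inward normal and the lower spinor antiparallel to it. Each positive energy $E$ therefore corresponds to one eigenvalue of the squared Hamiltonian on the lower spinor $\varphi=(f,h)$.

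On a flat wall $\boldsymbol\sigma\cdot(\mathbf n\times\boldsymbol\pi)$ anticommutes with $\boldsymbol\sigma\cdot\mathbf n$, so integration by parts leaves only a mass term on the boundary. The numbers $k^2=E^2-m^2$ are thus the eigenvalues of the real form

$$Q[\varphi]=\int_{D_L}\left[|\nabla f|^2+|\nabla h|^2+(u^2-1)f^2+(u^2+1)h^2\right]+m\int_{\partial D_L}(f^2+h^2). \tag{2}$$

The constraints are $h=\tau f$ on the tilted wall (a sign is absorbed in $h$) and $h=0$ at $z=L$.

Let $N_L(k)$ count the eigenvalues below $k^2<2$. In the bulk, $f\propto\phi_0(u)\sin(kz+\delta)$ with $\phi_0=\pi^{-1/4}e^{-u^2/2}$. The far wall imposes $f_z=-mf$, so $N_L$ is asymptotically the integer part of $[kL+\delta+\arctan(k/m)]/\pi$. The sum over guiding centers averages over large $L$:

$$\Big\langle N_L(k)-\frac{kL}{\pi}\Big\rangle_L=\frac{\delta}{\pi}-\frac1\pi\arctan\frac mk . \tag{3}$$

We take Eq. (3) as the definition of the reflection phase $\delta$. All estimates below hold for both the upper and the lower limit of this mean.

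At $\theta=0$ one has $\delta=0$, and the two walls share the last term equally. Removing the share of the far wall gives the excess quark number per unit area of the tilted wall,

$$n_S=\frac{dc}{2\pi^2}\left[\delta-\frac12\arctan\frac mk\right]. \tag{4}$$

### A. The effective bag function

The quasiparticle mass is [14]

$$m^*(\mu)=\frac{m_0}{2}+\sqrt{\frac{m_0^2}{4}+a^2\mu^2},\qquad a=\frac{g}{\sqrt{6\pi^2}}<1 . \tag{5}$$

The case $a=0$ is the MIT bag model. The bag function cancels the derivative of the thermodynamic potential with respect to $m^*$ [15], so the quark number keeps its ideal-gas form. The surface tension, defined as the grand potential per unit area, is therefore

$$\sigma(\theta)=-\int_{\mu_0}^{\mu}n_S\,dE,\qquad m=m^*(E),\qquad k=\sqrt{E^2-m^*(E)^2}. \tag{6}$$

Here $\mu_0=m_0/(1-a^2)$ is the threshold. The surface part of the bag function is the difference between Eq. (6) and the same expression at the frozen mass $m^*(\mu)$, whose threshold is $m^*(\mu)$.

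From now on, $m$ and $k$ in energy integrals are those of Eq. (6). Since $dm^*/dE\le a$, we have $dE\le dk/(1-a)$. We define

$$\Sigma=\frac1{2\pi}\int_{\mu_0}^\mu\arctan\frac mk\,dE,\qquad P=\frac1\pi\int_{\mu_0}^\mu k\,dE . \tag{7}$$

The bulk pressure of the quarks, including the medium bag function, is $d|qB_m|P/2\pi$.

### B. The anisotropic surface tension

The following results hold as $\mu\ell\to0$, uniformly in the current mass.

*Fixed angle.* For every $c_0>0$, uniformly in $\cos\theta\ge c_0$,

$$\sigma(\theta)=\frac{d|qB_m|}{2\pi}\left[\Sigma\cos\theta+P\ell\,\lambda(\theta)+O\big(\mu^{5/2}\ell^{3/2}\big)\right]. \tag{8}$$

The function $\lambda$ depends only on the angle and is given by the variational formula (27). It satisfies $\lambda(0)=0$ and $\lambda(\theta)>0$ for $0<\theta<\pi/2$.

*Grazing angle.* Put $y_0=[-\ln(\cos\theta+\mu\ell)]^{1/2}$ and $\alpha=2y_0\cot\theta/\ell$. As $\cos\theta+\mu\ell\to0$, with any ratio of the two terms,

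$$\sigma(\theta)=\frac{d|qB_m|}{2\pi}\left[\Sigma\cos\theta+\frac{\ell\sin\theta}{\pi}\int_{\mu_0}^\mu k\Lambda\,dE+O\Big(\frac{\mu^2\ell}{y_0^2}\Big)\right], \tag{9}$$

where

$$\Lambda=y_0+\frac1{2y_0}\ln\frac{2(\cos\theta+\mu\ell)}{\sqrt\pi\,\ell M},\qquad 
M=\alpha\exp\left\{\frac\alpha k\,\mathrm{Im}\ln\frac{\Gamma(1+2ik/\alpha)}{\Gamma(1+(m+ik)/\alpha)}\right\}. \tag{10}$$

The branch is continuous and vanishes at $k=0$. The two limits of $M$ are

$$M\simeq\alpha e^{-\gamma_E}\quad(\alpha\gg E),\qquad 
M\to\frac{4k^2}{E}\exp\Big[-1-\frac mk\arctan\frac km\Big]\quad(\alpha\to0), \tag{11}$$

with $\gamma_E$ Euler's constant. Equation (9) holds at $\theta=\pi/2$ with the second limit.

*All angles.* Uniformly in $0\le\theta\le\pi/2$, with $\ln_+=\max(\ln,0)$,

$$\sigma(\theta)=\frac{d|qB_m|}{2\pi}\left[\Sigma\cos\theta+P\ell\sqrt{\ln_+\frac1{\cos\theta+\mu\ell}}+O(\mu^2\ell)\right]. \tag{12}$$

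The derivations compare quadratic forms and use the min-max principle. The letter $C$ denotes constants independent of $\mu,m,k,\theta$ and $L$. They may depend on $a$, and in Sec. II D on $c_0$.

### C. Reduction to one dimension

Fix $z$, put $y=\kappa z$, and let $b$ be the value of $f$ at the wall $u=-y$. Norms here refer to the half-line $u>-y$. Apart from the far wall, $Q=\int e\,dz$ with $e=\|\partial_z\varphi\|^2+t$, where

$$\begin{aligned}t&=t_f+t_h+\frac mS(1+\tau^2)b^2\\
&=\|(\partial_u+u)f\|^2+\|(\partial_u-u)h\|^2+2\tau\Big(\kappa y+\frac m{S^2}\Big)b^2 .\end{aligned} \tag{13}$$

Here $t_f=\int[f_u^2+(u^2-1)f^2]\,du$ and $t_h=\int[h_u^2+(u^2+1)h^2]\,du$. We used $\tau^2-1=2\kappa\tau$ and $\tau^2+1=2\tau/S$.

For every real $y$,

$$t_f+\tau^{-2}t_h=\|(\partial_u+u)f\|^2+\tau^{-2}\|(\partial_u-u)h\|^2\ge0,\qquad\text{so}\qquad t\ge c\,t_h . \tag{14}$$

For $y\ge1$ define

$$I(u)=\int_u^\infty\phi_0^2,\qquad Z=I(-y),\qquad W=\phi_0(y)^2/Z,$$

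and decompose

$$\varphi=F(z)\,w+\varphi^\perp,\qquad w=\Big(\phi_0,\ \frac{\tau WI}{\phi_0}\Big),\qquad F=\frac1Z\int_{-y}^\infty\phi_0f\,du . \tag{15}$$

Both $w$ and $\varphi^\perp$ obey the wall constraint.

The remainder $\varphi^\perp$ has a gap. Let $T=\|(\partial_u+u)f\|^2$, which is the same for $f$ and $f^\perp$. The Gaussian Poincaré inequality on a half-line gives $2\|f^\perp\|^2\le T$. Since $t_f=T-yb^2\ge-\|f\|^2$, it follows that $y(b^\perp)^2\le3T/2$. Next,

$$\|h^\perp\|^2\le t_h[h^\perp]\le t[\varphi^\perp]-T+y(b^\perp)^2 .$$

Hence

$$\|\varphi^\perp\|^2\le2t[\varphi^\perp],\qquad (b^\perp)^2\le\tfrac32T\le\tfrac32t[\varphi^\perp]. \tag{16}$$

The second component $h_w$ of $w$ satisfies $(\partial_u-u)h_w=-\tau W\phi_0$ and $\|h_w\|^2\le C\tau^2W$. Also $\partial_zh_w=-\kappa(2y+W)h_w$. Set

$$\gamma=\tau\Big(\tau W+2\kappa y+\frac{2m}{S^2}\Big),\qquad V=\gamma W . \tag{17}$$

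Differentiating the constraint $\int\phi_0f^\perp du=0$ gives $\int\phi_0\partial_zf^\perp du=-\kappa\phi_0(y)b^\perp$. With $J=F'-\kappa(2y+W)F$, direct substitution yields

$$\begin{aligned}e[Fw]&=Z(F'^2+VF^2)+\|h_w\|^2J^2,\\ 
e(Fw,\varphi^\perp)&=\phi_0(y)b^\perp(\gamma F-\kappa F')+J\langle h_w,\partial_zh^\perp\rangle .\end{aligned}$$

We have $1-Z\le W\le\gamma$, $\kappa y\le\gamma$ and $\kappa\le\tau$. Therefore

$$\big|e[\varphi]-F'^2-VF^2-e[\varphi^\perp]\big|\le C\Big(G^2+G\sqrt{e[\varphi^\perp]}\Big),\qquad G^2=\tau^2W(F'^2+\gamma^2F^2). \tag{18}$$

Put $\epsilon=C\tau^2W$ with $C$ large enough. Equation (16) gives $\|\varphi\|^2\le(1+\epsilon)F^2+4e[\varphi^\perp]$. For $k^2\le1/8$, the region $y\ge1$ then contributes at least $Q_-[F]$ to $Q-k^2\|\varphi\|^2$. On the trial functions $Fw$ it contributes at most $Q_+[F]$. Here

$$Q_\pm[F]=\int\Big\{(1\pm\epsilon)F'^2+\big[V-k^2\pm\epsilon(\gamma^2+k^2)\big]F^2\Big\}dz . \tag{19}$$

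The far wall adds $mF(L)^2$. Enforcing $h=0$ there on the trial functions costs an amount that vanishes as $L\to\infty$.

Since $F$ is linear in $\varphi$, the min-max principle places $\delta$ between the phases of the two forms (19), once their conditions at the left end are specified. Where $\epsilon$ is small, use $d\tilde z=dz/(1\pm\epsilon)$ with $\tilde z-z\to0$ at infinity. The problems become

$$-F''+UF=k^2F,\qquad U=(1\pm\epsilon)\big[V\pm\epsilon(\gamma^2+k^2)\big]\mp\epsilon k^2 . \tag{20}$$

Two further estimates are needed.

*Barrier estimate.* For all $y$,

$$t\ge C^{-1}\,W(\max\{y,1\})^2\,\|\varphi\|^2 . \tag{21}$$

It suffices to bound $f$, because $\|h\|^2\le t+\|f\|^2$. There are three cases.

- For $y\ge1$, apply Cauchy–Schwarz to $\int\phi_0(\partial_u-u)h=-\tau\phi_0(y)b$. This gives $t\ge Wb^2$. Then $\phi_0(y)F=b-b^\perp$ and Eq. (16) give $F^2\le Ct/W^2$, while $\|f\|^2\le F^2+T/2$.
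- For $-2\le y\le1$, the sum of squares in Eq. (14) is a $\tau$-independent form in $(f,h/\tau)$. Its spectrum is discrete and continuous in $y$. It has no zero mode, since a zero mode would have $h=0$, hence $b=0$, hence $f=0$.
- For $y\le-2$, we have $u^2-1\ge3$.

*Tail estimate.* The Prüfer angle of Eq. (20), defined by $\tan\vartheta=kF/F'$, obeys $\vartheta'=k-(U/k)\sin^2\vartheta$. The phase is $\lim(\vartheta-kz)$. Suppose that $0\le\vartheta(z_1)\le k(z_1-z_l)$ for some $z_l<z_1$. Then

$$\Delta\equiv\int_{z_1}^\infty|U|\min\{k^{-2},(z-z_l)^2\}\,dz\le\frac{z_1-z_l}4\quad\Longrightarrow\quad\big|\lim(\vartheta-kz)-\vartheta(z_1)+kz_1\big|\le4k\Delta . \tag{22}$$

Indeed, while $\vartheta\le2k(z-z_l)$, the accumulated deviation from $\vartheta'=k$ is at most $4k\Delta$. This in turn preserves the assumed inequality.

### D. A wall at a fixed angle

Let $c\ge c_0$ and $\theta>0$. Let $\mathcal E_R[\varphi]$ be the integral of $e$ over $z<R$ at $m=0$. We write $\eta_R$ for any quantity bounded by $Ce^{-R^2/C}$. For large $z$, the functions $V$ and $\epsilon(1+\gamma^2)$ are polynomials in $\kappa$ and $z$ times $e^{-\kappa^2z^2}$, up to bounded factors. They are therefore of order $\eta_z$, uniformly also as $\theta\to0$.

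For large $R$,

$$\|h\|_{H^1(D_R)}^2\le C\mathcal E_R,\qquad \|\varphi\|^2_{D_R}+F(R)^2\le CR^2\mathcal E_R . \tag{23}$$

The first bound is Eq. (14). For the second, consider a field line with $|u|\le2$. Its wall value obeys $|f|\le|h|$ and is controlled by the trace inequality for $h$ on that line. Integrating $f_z$ from the wall bounds $f$ on the line. For $|u|>2$ use

$$3\int_{|u|>2}f^2\le\mathcal E_R+\int_{|u|\le2}f^2 .$$

Finally, $F(R)^2\le C\int_{R-1}^R(F^2+F'^2)$, and Eq. (18) controls $F'$.

Define

$$\rho_R=\max_\varphi\frac{F(R)^2}{\mathcal E_R[\varphi]},\qquad X_R=R-\rho_R . \tag{24}$$

Define $\tilde\rho_R$ and $\tilde X_R$ in the same way, with the extra constraint $\varphi^\perp=0$ at $z=R$. Clearly $X_R\le\tilde X_R$.

*Convergence.* For $R/2\le r\le R$, Eqs. (18) and (23) give

$$\Big|\mathcal E_R-\mathcal E_r-\int_r^RF'^2\,dz-\mathcal E^\perp\Big|\le\eta_R\,\mathcal E_R,\qquad \mathcal E^\perp=\int_r^Re[\varphi^\perp]\,dz . \tag{25}$$

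Applying Cauchy–Schwarz to $F(R)=F(r)+\int_r^RF'$, we find

$$F(R)^2\le(\rho_r+R-r)\big[(1+\eta_R)\mathcal E_R-\mathcal E^\perp\big]. \tag{26}$$

Thus $X_R\ge X_r-\eta_R$. Conversely, normalize the constrained maximizer on $D_r$ by $F(r)=\tilde\rho_r$ and continue it as $(\tilde\rho_r+z-r)w$. This gives $\tilde X_R\le\tilde X_r+\eta_R$. The errors are summable over successive doublings of $R$, so both quantities are uniformly bounded and converge.

To compare their limits, take the unconstrained maximizer with $\mathcal E_R=1$, and set $r=R/2$. Equation (26) gives

$$\mathcal E^\perp\le\frac{X_R-X_r}{R-X_r}+\eta_R\le\frac CR .$$

Multiply $\varphi^\perp$ by a function that falls linearly from one to zero on $(r,R)$. By Eq. (16), this raises $\mathcal E^\perp$ by at most a factor $1+C/R$. By Eq. (25), it raises $\mathcal E_R$ by at most $C/R^2$. Hence $\tilde X_R-X_R\le C/R$. Both quantities lie within $C/R$ of a common limit $X$, and we set

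$$\lambda(\theta)=X\cos\theta=\cos\theta\,\lim_{R\to\infty}\left[R-\max_\varphi\frac{F(R)^2}{\mathcal E_R[\varphi]}\right]. \tag{27}$$

*The phase.* Restore $m,k\le\mu$. By Eq. (23), the region $z<R$ contributes at least $(1-C\mu^2R^2)F(R)^2/\rho_R$ to $Q-k^2\|\varphi\|^2$.

On multiples of the constrained maximizer, it contributes at most $(1+C\mu)F(R)^2/\tilde\rho_R$. To bound the mass term here, continue the function as $F(R)w$ for $z>R$. Then use $f^2\le h^2$ on the wall and the half-plane trace inequality for $h$.

These two bounds are Robin conditions for $Q_\mp$ at $z=R$. Both give

$$\vartheta(R)=k\left[R-X+O\big(R^{-1}+\mu R+\mu^2R^3\big)\right].$$

The tail estimate applies with $\Delta\le\eta_R$. Choosing $R=\mu^{-1/2}$, we obtain $\delta=-k[X+O(\mu^{1/2})]$. Equations (4) and (6) now give Eq. (8).

*Positivity.* Fix $0<\theta<\pi/2$ and introduce

$$A\varphi=\big(f_z-(\partial_u-u)h,\ h_z+(\partial_u+u)f\big).$$

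Integration by parts gives

$$\|A\varphi\|^2_{D_R}=\mathcal E_R+\Big[\tau b^2+2\int(f_u+uf)h\,du\Big]_{z=R}.$$

For any solution of $A^\dagger\Psi=0$ it also gives

$$\langle\Psi,A\varphi\rangle_{D_R}=\int\Psi\cdot\varphi\,du\,\Big|_{z=R}+\frac1S\int_{\rm wall}b\,(\Psi^{(1)}-\tau\Psi^{(2)})\,dz .$$

Take the constrained maximizer, scaled so that $F(R)=\mathcal E_R=\tilde\rho_R$. Replacing $(f,h)$ by $(|f|,|h|)$ preserves the constraints and the energy, so we may assume $b\ge0$. The solution $\Psi_0=(\phi_0,0)$ has $\|\Psi_0\|^2_{D_R}=R+\eta_R$. Expanding the square below, we get

$$\tilde X_R=\|A\varphi-\Psi_0\|_{D_R}^2+\frac2S\int_{\rm wall}b\,\phi_0\,dz+\eta_R . \tag{28}$$

Hence $X\ge0$.

Suppose that $X=0$. Both nonnegative terms in Eq. (28) are then $O(1/R)$. Use the decaying solution

$$\Psi_1=e^{-\sqrt2z}\phi_0(u)\,(\sqrt2u,\,-1).$$

We have $\int b^2dz\le C\mathcal E_R\le CR$. Two applications of Cauchy–Schwarz bound the wall term for $\Psi_1$ by a constant times

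$$\Big(\int b\phi_0\,dz\Big)^{1/2}\Big(\int b^2dz\Big)^{1/4}=O(R^{-1/4}).$$

Its term at $z=R$ is exponentially small. Thus $\langle\Psi_1,A\varphi\rangle\to0$, and Eq. (28) forces $\langle\Psi_1,\Psi_0\rangle=0$ on the half-plane. But

$$\langle\Psi_1,\Psi_0\rangle=\int u\,\phi_0^2\,e^{\sqrt2u\tan\theta}du=\frac{\tan\theta}{\sqrt2}\,e^{\frac12\tan^2\theta}>0 .$$

This contradiction proves $\lambda(\theta)>0$.

### E. A wall at a grazing angle

Let $c+\mu\to0$, and put

$$W_0=\frac{c+\mu}{\sqrt\pi},\qquad z_0=\frac{y_0}{\kappa},\qquad \xi=2y_0(y-y_0)=\alpha(z-z_0),\qquad \xi_0=\sqrt{y_0}.$$

Then $\mu\le CW_0$, $\alpha\le Cy_0W_0$ and $W_0\le\mu+\alpha$. Since $\tau=1+O(c)$,

$$V=[1+O(c)]\,(W^2+2mW+2\kappa yW),\qquad W=Z^{-1}W_0\,e^{-\xi-\xi^2/4y_0^2}.$$

In the window $|\xi|\le\xi_0$, the quantities $\epsilon$, $\gamma$, $\epsilon k^2/V$ and $\alpha|\tilde z-z|$ are $O(e^{-y_0^2/2})$. Both potentials (20) therefore satisfy

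$$U=[1+O(1/y_0)]\,U_M,\qquad U_M=W_0^2e^{-2\xi}+(2m+\alpha)W_0e^{-\xi} \tag{29}$$

in the window. For $\xi>\xi_0$ the same formulas give

$$|U|+U_M\le Cy_0W_0^2e^{-\xi},\qquad U\ge-C(k^2+\kappa^2y^2)W . \tag{30}$$

The potential $U_M$ is of Morse type [16]. With $x=2W_0e^{-\xi}/\alpha$, its solution decaying in the barrier is the Whittaker function $x^{-1/2}\mathsf W_{-1/2-m/\alpha,\ ik/\alpha}(x)$. For $x\to0$ this behaves as

$$\frac{\Gamma(2ik/\alpha)}{\Gamma(1+(m+ik)/\alpha)}\,x^{-ik/\alpha}+\text{c.c.}$$

Its phase is thus

$$\delta_M=-kz_0-\frac k\alpha\ln\frac{2W_0}{M}=-\frac{k\Lambda}{\kappa}. \tag{31}$$

It remains to control the regions on either side of the window.

*The barrier side.* Take a partition $\chi_1^2+\chi_2^2=1$ that changes across $-\xi_0<\xi<1-\xi_0$, with $\chi_1=0$ on the left. The localization identity [17]

$$Q[\varphi]=Q[\chi_1\varphi]+Q[\chi_2\varphi]-\int(\chi_1'^2+\chi_2'^2)|\varphi|^2$$

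introduces a potential of size $C\alpha^2$ on this strip.

For $\xi\le1-\xi_0$, Eq. (21) gives a barrier of height at least $W_0^2e^{2\xi_0}/C$. This is much larger than $y_0(\alpha^2+k^2)$. The $\chi_2$ part therefore has no state below $k^2$. In the $\chi_1$ part, the added potential is absorbed in the error of Eq. (29). We may thus impose $F=0$ at $\xi=-\xi_0$ in both comparison problems. The same argument applies to the Morse problem.

*The bulk side, for $k\ge\mu/y_0$.* Apply Eq. (22) with $z_l$ and $z_1$ at the two ends of the window, where $U\ge0$. Using Eq. (30) and $W_0\le\mu+\alpha$,

$$\alpha\Delta\le Cy_0W_0^2e^{-\xi_0}\min\{k^{-2},\,\xi_0^2\alpha^{-2}\}\le Cy_0^3e^{-\xi_0}.$$

So the tails of $U$ and $U_M$ are negligible. In the window, $U$ lies between $U_M(\xi+C/y_0)$ and $U_M(\xi-C/y_0)$. Sturm comparison gives

$$\delta=\delta_M+O\Big(\frac{k}{\alpha y_0}\Big). \tag{32}$$

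*Small momenta.* For every $0<k\le\mu$,

$$|\delta+kz_0|\le\frac{Ck}{\alpha}\Big[\xi_0+\ln\frac\mu k\Big]. \tag{33}$$

For the upper bound on $\delta$, keep $F=0$ at $\xi=-\xi_0$ and discard the positive part of $U$. The second inequality in Eq. (30) gives $\alpha\Delta\ll1$.

For the lower bound, impose $F=0$ at the point $z_1$ where $\xi=\xi_0+2\ln(\mu/k)$, and take $z_l=z_1-1/\alpha$. The first inequality in Eq. (30) gives $\alpha\Delta\le Cy_0e^{-\xi_0}$.

The bound (33) holds for $\delta_M$ by the same argument. Since $dE\le Cdk$, momenta below $\mu/y_0$ contribute only $O(\mu^2y_0^{-5/2})$ to the error in $\sigma$. Equations (4), (6), (31) and (32) now give Eq. (9).

*The parallel wall.* At $\theta=\pi/2$, both $y$ and the momentum along the field are conserved. Let $\omega(y)$ be the lowest eigenvalue of $t$. By Eqs. (16) and (21), the other eigenvalues exceed $k^2$. Therefore

$$n_S=\frac d{2\pi^2}\int dy\,\Big[\sqrt{(k^2-\omega)_+}-k\,\mathbf 1_{y>0}\Big].$$

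Equation (18) gives $\omega=V[1+O(\gamma)]$ in and beyond the window. There are no states to its left. The region to its right contributes at most $\int\sqrt\omega\,dy=O(\mu e^{-\xi_0/2})$.

We may thus replace $\omega$ by $U_M$ with $\alpha=0$, making an error $O(\mu/y_0^2)$. As $v_1\to0$,

$$\int_{v_1}^{E-m}\sqrt{k^2-2mv-v^2}\,\frac{dv}{v}=k\ln\frac{2k^2}{Ev_1}-k-m\arctan\frac km+o(1).$$

This reproduces Eq. (9) with the second limit in Eq. (11). Stirling's formula gives the same limit from Eq. (10).

Finally, choose $c_0$ small. Equation (12) follows from Eq. (8) for $c\ge c_0$, from Eq. (33) for $0<c<c_0$, and from the last calculation for $c=0$.

## III. ANALYTIC RESULTS AND CONCLUSION

Equation (12) has a simple interpretation. A quark whose guiding center lies at a distance $y\ell$ from a nearly parallel wall acquires an extra mass of about $e^{-y^2}/(\sqrt\pi\ell)$. Quarks of energy $\mu$ are excluded from a layer of thickness about $\ell\sqrt{\ln(1/\mu\ell)}$. The transverse tension is the bulk pressure times this thickness.

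Comparing Eqs. (8) and (9) as $\mu\ell\to0$ gives the behavior of the universal function near $\theta=\pi/2$:

$$\lambda(\theta)=Y-\frac{\ln(\sqrt\pi\,e^{-\gamma_E}\,Y)}{2Y}+O(Y^{-2}),\qquad Y=\sqrt{\ln\frac1{\cos\theta}} . \tag{34}$$

The Gamma functions in Eq. (10) describe how this growth saturates when $\alpha$ falls below $\mu$.

For massless quarks without a medium effect, $\Sigma=0$ and the MRE predicts no surface tension. Equation (8) instead gives

$$\sigma(\theta)\simeq\frac{d\,\mu^2\sqrt{|qB_m|}}{4\pi^2}\,\lambda(\theta),$$

which is positive for every oblique wall.

For light quasiparticles, $m_0=0$ and $m^*=a\mu$, and the energy integrals are elementary. Write $\sigma^\parallel=\sigma(0)$ and $\sigma^\perp=\sigma(\pi/2)$, and let $y_*=\sqrt{\ln(1/\mu\ell)}$. Then

$$\sigma^\parallel=\frac{d|qB_m|\,\mu}{4\pi^2}\arcsin a, \tag{35}$$

$$\sigma^\perp=\frac{d\sqrt{1-a^2}\,\mu^2\sqrt{|qB_m|}}{4\pi^2}\left[\ln\frac{\sqrt{|qB_m|}}{2\sqrt\pi(1-a^2)\mu}+\frac32+\frac{a\arccos a}{\sqrt{1-a^2}}+O\Big(\frac1{y_*}\Big)\right]^{1/2}. \tag{36}$$

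Both include the bag function. Equation (35) is exact throughout the LLL regime and confirms the linear growth found in Ref. [4].

Equation (36) replaces the vanishing transverse tension. In Refs. [3,4] that quantity is extracted from the transverse pressure, which vanishes whenever the grand potential is linear in $B_m$. The MRE imposes this linearity on the surface term in the LLL. The Dirac equation does not, because the excluded layer depends on the magnetic length. The quantity in Eq. (36) is the free energy per unit area of a lateral wall, which is what enters the energy of a droplet.

We now determine the shape of a large droplet for $m_0=0$ and fixed $0<a<1$. We use the capillary approximation, in which the surface energy is $\oint\sigma\,dA$. Uniformly in the angle,

$$\sigma(\theta)=\big[1+O(1/y_*)\big]\big(\sigma^\parallel|\cos\theta|+\sigma^\perp\sin\theta\big). \tag{37}$$

This follows from Eq. (12) in two cases.

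- If $\cos\theta\le\mu\ell y_*^2$, the square root in Eq. (12) equals $y_*+O(\ln y_*/y_*)$.
- If $\cos\theta\ge\mu\ell y_*^2$, all terms of order $\mu^2\ell y_*$ are $O(1/y_*)$ relative to $\Sigma\cos\theta$.

By Wulff's theorem [18], the surface energy at fixed volume is minimized by a dilate of

$$K=\{\mathbf x:\ \mathbf x\cdot\mathbf n\le\sigma(\mathbf n)\ \text{for all unit }\mathbf n\}.$$

The surface energy of $rK$ is $3|K|r^2$. The last factor in Eq. (37) is the support function of a circular cylinder with half-length $\sigma^\parallel$ and radius $\sigma^\perp$. Hence $K$ lies between two dilates of this cylinder, with factors $1\pm C/y_*$.

The elongation anticipated in Ref. [3] is thus that of a cylinder, with

$$\frac{\text{length}}{\text{diameter}}\simeq\frac{\sigma^\parallel}{\sigma^\perp}\simeq\frac{\arcsin a}{\sqrt{1-a^2}}\;\frac{\sqrt{|qB_m|}/\mu}{\sqrt{\ln(\sqrt{|qB_m|}/\mu)}} . \tag{38}$$

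Let $\Delta P$ be the gain in bulk grand potential per unit volume. Maximizing $3|K|r^2-\Delta P|K|r^3$ over $r$ gives the nucleation barrier

$$\Delta\Omega=\frac{4|K|}{\Delta P^2}=\frac{8\pi\,\sigma^\parallel(\sigma^\perp)^2}{\Delta P^2}\,\big[1+O(1/y_*)\big]. \tag{39}$$

The numerator grows as $B_m^2\ln B_m$ at fixed $\mu$. A vanishing transverse tension would give no barrier at all. The capillary approximation requires $\Delta P$ to be small enough that the critical droplet is large compared with the excluded layer and the Fermi wavelength.

## IV. SUMMARY

We have derived the strong-field surface tension of quasiparticle quark matter for every orientation of a bag wall. At a fixed oblique angle it contains a positive universal term of order $\mu^2\sqrt{|qB_m|}$, which the MRE misses. At grazing incidence it is given by the phase shift of a Morse potential. The transverse tension grows as $\sqrt{B_m\ln B_m}$ even when only the LLL is occupied. The angular dependence leads to cylindrical droplets and a finite nucleation barrier.

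The function $\lambda(\theta)$ is determined variationally, and we have not found a closed form for it at intermediate angles. The grazing-angle errors decrease only logarithmically, so quantitative use at moderate fields requires solving Eq. (2) directly. The results concern a sharp wall at zero temperature, without Coulomb energy or the Dirac sea. A model that includes the sea must add its field-dependent surface energy, which could change the droplet shape.

## References

[1] R. Balian and C. Bloch, Ann. Phys. **60**, 401 (1970).

[2] M. S. Berger and R. L. Jaffe, Phys. Rev. C **35**, 213 (1987); J. Madsen, Phys. Rev. D **50**, 3328 (1994).

[3] G. Lugones and A. G. Grunfeld, Phys. Rev. C **95**, 015804 (2017); **99**, 035804 (2019).

[4] Y.-Y. He and X.-J. Wen, arXiv:2304.03491.

[5] Y.-Y. He and X.-J. Wen, arXiv:2606.08160.

[6] G. Lugones, S. A. Ferraris and A. G. Grunfeld, arXiv:2605.23021.

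[7] A. Hackebill, arXiv:2604.01253.

[8] E. Elizalde, F. C. Santos and A. C. Tort, arXiv:hep-th/0206143.

[9] J.-M. Barbaroux, L. Le Treust, N. Raymond and E. Stockmeyer, arXiv:2007.03242.

[10] *Quantum description of Fermi arcs in Weyl semimetals in a magnetic field*, arXiv:2407.17218.

[11] H. Kunz, J. Stat. Phys. **76**, 183 (1994); M. Nasrallah, arXiv:1409.4888.

[12] K. Lu and X.-B. Pan, J. Differential Equations **168**, 386 (2000); V. Bonnaillie-Noël, M. Dauge, N. Popoff and N. Raymond, Z. Angew. Math. Phys. **63**, 203 (2012).

[13] L. Le Treust and T. Ourmières-Bonafos, Ann. Henri Poincaré **19**, 1465 (2018).

[14] K. Schertler, C. Greiner and M. H. Thoma, Nucl. Phys. A **616**, 659 (1997).

[15] M. I. Gorenstein and S. N. Yang, Phys. Rev. D **52**, 5206 (1995).

[16] P. M. Morse, Phys. Rev. **34**, 57 (1929); F. Cooper, A. Khare and U. Sukhatme, Phys. Rep. **251**, 267 (1995).

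[17] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), Ch. 3.

[18] G. Wulff, Z. Kristallogr. **34**, 449 (1901); J. E. Taylor, Bull. Amer. Math. Soc. **84**, 568 (1978).
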